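\documentclass[a4paper, 12pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\real}{\mathbb{R}}
\newcommand{\mc}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Scalar curvature and multiconformal classes\\ with circle factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiconformal class of a direct product $(M_1\times\cdots\times M_l, g_1\oplus\cdots\oplus g_l)$ of closed connected Riemannian manifolds consists of the metrics $f_1^2g_1\oplus\cdots\oplus f_l^2g_l$, where the $f_i$ are positive functions on the product. Otoba and Roos proved that the signs of the Yamabe constants of the factors decide whether this class contains a metric of positive or of zero scalar curvature, provided no factor is a circle. They asked whether circles can be allowed. We determine all dimensions in which their trichotomy is true: in the presence of a circle factor, it holds for all products if and only if $l=2$ or every factor has dimension at most $2$. The counterexamples are universal. Every closed connected manifold of dimension at least $3$ that admits positive scalar curvature carries a metric $g_1$, with any prescribed nonpositive Yamabe constant, whose product with a circle and an arbitrary closed Riemannian manifold of positive dimension is multiconformal to a metric of positive scalar curvature.
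\end{abstract}

\tableofcontents

\section{Introduction}
A conformal change cannot turn a metric of nonpositive scalar curvature on a closed manifold into one of positive scalar curvature. Sign restrictions of a similar kind for the \textit{warped products} of Bishop--O'Neill \cite{BO} were found by Dobarro--Lami Dozo \cite{DL}. Otoba--Roos \cite{OR} brought the two phenomena together by introducing the \textit{multiconformal class}
\[
\mc{g}=\{f_1^2g_1\oplus\cdots\oplus f_l^2g_l\mid f_1,\dots,f_l\in C^\infty_+(M)\}
\]
of a direct product $(M,g)=(M_1\times\cdots\times M_l, g_1\oplus\cdots\oplus g_l)$. Their theorem on the sign of scalar curvature within $\mc{g}$ excludes factors of dimension one. This article is about what happens when such factors are present.

Our conventions are as follows. The factors $M_i$ are closed and connected, of dimension $m_i\ge1$, and we assume $l\ge2$ and $m=m_1+\cdots+m_l\ge3$. We write $C^\infty_+(M)$ for the positive smooth functions on $M$, and $R^g$, $d\mu^g$, $\Delta^g=\dv\operatorname{grad}$ for the scalar curvature, the volume element, and the Laplacian of $g$. The circle $S^1=\real/2\pi\mathbb{Z}$ has coordinate $t$.

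We first recall the invariants involved. For $m_i\ge3$, the Yamabe constant of $[g_i]$ is
\begin{equation}\label{eq:Yamabe}
\mu_i=\mu(M_i,[g_i])=\inf_{u\not\equiv0}
\frac{\int_{M_i}\bigl(\frac{4(m_i-1)}{m_i-2}|du|^2+R^{g_i}u^2\bigr)d\mu^{g_i}}
{\bigl(\int_{M_i}|u|^{2m_i/(m_i-2)}d\mu^{g_i}\bigr)^{(m_i-2)/m_i}},
\end{equation}
where $u$ ranges over Lipschitz functions. One puts $\mu_i=4\pi\chi(M_i)$ for a surface and $\mu_i=0$ for a circle. In every dimension, $[g_i]$ contains a metric of positive, zero, or negative scalar curvature exactly when $\mu_i$ has the corresponding sign. We say that \textit{the trichotomy holds} for $(M,g)$ if the following three equivalences are true.
\begin{enumerate}[(1)]
\item Some metric in $\mc{g}$ has positive scalar curvature if and only if $\mu_i>0$ for some $i$.
\item Some metric in $\mc{g}$ is scalar flat and none has positive scalar curvature if and only if $\mu_i=0$ for all $i$.
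\item No metric in $\mc{g}$ has nonnegative scalar curvature if and only if $\mu_i\le0$ for all $i$ and $\mu_i<0$ for some $i$.
\end{enumerate}

Next, we recall what is known. The main result of Otoba--Roos \cite[Theorem 6.1]{OR}\footnote{Statement numbers refer to the arXiv version of August 2018.} is that the trichotomy holds if $m_1,\dots,m_l\ge2$, and that in case (2) every metric of nonnegative scalar curvature in $\mc{g}$ is then a scalar flat direct product. Their proof integrates the scalar curvature and arrives at a quadratic form which becomes indefinite when some $m_i$ equals $1$. In \cite[Remark 6.2]{OR}, they point out that a product of circles is covered by the obstructions of Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL83}, and they ask whether the assumption $m_i\ge2$ can be dropped. We are not aware of later progress on this question.

Our main result answers it for every choice of dimensions.

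\begin{theorem}\label{thm:main}
Fix $l\ge2$ and $m_1,\dots,m_l\ge1$ with $m\ge3$. The trichotomy holds for all direct products with factors of dimensions $m_1,\dots,m_l$ if and only if at least one of the following conditions is satisfied:
\begin{enumerate}[\upshape(a)]
\item $m_i\ge2$ for every $i$;
\item $l=2$;
\item $m_i\le2$ for every $i$.
\end{enumerate}
For any other choice of dimensions, each of the equivalences \textup{(1)}, \textup{(2)}, \textup{(3)} has a counterexample.
\end{theorem}

The sufficiency of (a) is the theorem of Otoba--Roos. The counterexamples, which start with $S^3\times S^1\times S^1$, come from the next theorem. Note that $g_1$ is chosen before the third factor, whose dimension, topology, and metric are arbitrary.

\begin{theorem}\label{thm:counter}
Let $M_1$ be a closed connected manifold of dimension at least $3$ which admits a metric of positive scalar curvature, and let $\mu_0\le0$. Then $M_1$ carries a metric $g_1$ with $\mu(M_1,[g_1])=\mu_0$ and with the following property. For every closed connected Riemannian manifold $(M_3,g_3)$ of positive dimension, the multiconformal class $\mc{g_1\oplus dt^2\oplus g_3}$ on $M_1\times S^1\times M_3$ contains a metric of positive scalar curvature.
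\end{theorem}

The sufficiency of (b) and (c) will follow from Theorem \ref{thm:positive}, which also extends the rigidity statement in case (2).

\begin{theorem}\label{thm:positive}
Suppose that some factor of $(M,g)$ is a circle, and that $l=2$ or $M$ admits no metric of positive scalar curvature. Then the trichotomy holds. Moreover, if $\mu_i\le0$ for all $i$ and $\tilde g\in\mc{g}$ has nonnegative scalar curvature, then $\tilde g$ is the direct product of a flat metric on the torus formed by the circle factors and of scalar flat metrics $\tilde g_i\in[g_i]$ on the other factors.
\end{theorem}

Let us describe the idea behind Theorem \ref{thm:counter}. We look for a metric $f^2(g_1\oplus a^2dt^2)\oplus g_3$ with positive conformal Laplacian. For suitable $a$ and $f$, the derivatives along $M_3$ make a positive contribution after averaging over the circle. To use this average we have to pass to a part of $M_1$ where $f$ is much smaller, and changing $f$ along $M_1$ costs scalar curvature. The cost can be made negligible by changing $f$ logarithmically in places where $a$ is almost zero. The metric $g_1$ has narrow necks which make room for such places.

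Several ingredients have their origin elsewhere. The quantity estimated in Sect.~\ref{sect:formulas} is Perelman's weighted scalar curvature \cite{Perelman}. That a warping factor can be changed cheaply near an almost collapsed circle is the principle behind the examples of Lee--Naber--Neumayer \cite{LNN} and the drawstrings of Kazaras--Xu \cite{KX}. Lemma \ref{lem:shear} is an elementary substitute for Lohkamp's theorem on lowering scalar curvature \cite{Lohkamp}; compare its proof by oscillations due to Aliouane--Rifford--Theilli\`ere \cite{ART}. Lemma \ref{lem:map} uses one of Nash's twists \cite{Nash}.

The plan of the article is the following. Sect.~\ref{sect:formulas} reduces the existence of a positive scalar curvature metric to a pointwise inequality. In Sect.~\ref{sect:model}, we construct a one-parameter family of multiconformal factors, and in Sect.~\ref{sect:necks} we construct the metric $g_1$. Theorem \ref{thm:counter} is proved in Sect.~\ref{sect:counter}, and Theorems \ref{thm:positive} and \ref{thm:main} in Sect.~\ref{sect:sign}.

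\section{Integral formulas and a pointwise criterion}\label{sect:formulas}
On a direct product $(M,g)$, let $d_i$ and $\Delta_i$ be the differential and the Laplacian along $(M_i,g_i)$. Norms without a subscript are those of $g$. For $\tilde g=e^{2u_1}g_1\oplus\cdots\oplus e^{2u_l}g_l$, put $w_i=\sum_j(m_j-\delta_{ij})u_j$. In these variables the formula of \cite[Theorem 4.4]{OR}, which is valid for all $m_i\ge1$, reads
\begin{equation}\label{eq:scal}
R^{\tilde g}=\sum_ie^{-2u_i}\Bigl(R^{g_i}-2\Delta_iw_i-|d_iw_i|^2+2\langle d_iu_i,d_iw_i\rangle-\sum_j(m_j-\delta_{ij})|d_iu_j|^2\Bigr).
\end{equation}
Since $d\mu^{\tilde g}=e^{w_i+u_i}d\mu^g$ for each $i$, we also have
\begin{equation}\label{eq:lap}
\Delta^{\tilde g}\varphi=\sum_ie^{-2u_i}\bigl(\Delta_i\varphi+\langle d_i(w_i-u_i),d_i\varphi\rangle\bigr).
\end{equation}

From here to the end of Sect.~\ref{sect:counter}, we consider $M=M_1\times S^1\times M_3$ with $g=g_1\oplus dt^2\oplus g_3$ and abbreviate $p=m_1\ge3$. Subscripts $t$, and later $\tau$, denote partial derivatives.

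\begin{lemma}\label{lem:criterion}
Let $a,f\in C^\infty_+(M)$ and $v=\log f$. Suppose there are $W\in C^\infty(M)$ and a vector field $X$ on $M_1$ such that the function
\begin{equation}\label{eq:criterion}
\begin{split}
\Omega={}&a\bigl(R^{g_1}-\dv X-X(\log(a/f))-|X|^2\bigr)-2\Delta_1a-pa|d_1v|^2\\
&-(p+1)\frac{v_t^2}{a}-W_t-aW^2\\
&+af^2R^{g_3}-2f\Delta_3(af)-pa|d_3f|^2
\end{split}
\end{equation}
is positive on $M$. Then $\tilde g=f^2g_1\oplus a^2f^2dt^2\oplus g_3$ is conformal to a metric of positive scalar curvature.
\end{lemma}

\begin{proof}
Let $\psi\in C^\infty(M)$ and write $\psi=f^{-p/2}\varphi$. Integration by parts and the identity $f^{-p}d\mu^{\tilde g}=af\,d\mu^g$ give
\begin{equation}\label{eq:substitution}
\int_M\bigl(4|d\psi|_{\tilde g}^2+R^{\tilde g}\psi^2\bigr)d\mu^{\tilde g}
=\int_M\bigl(4|d\varphi|^2_{\tilde g}+S\varphi^2\bigr)af\,d\mu^g,
\end{equation}
where $S=R^{\tilde g}+2p\Delta^{\tilde g}v-p^2|dv|^2_{\tilde g}$. By \eqref{eq:lap}, $S$ is the right hand side of \eqref{eq:scal} with every $w_i$ replaced by $w_i-pv$. Here $(u_1,u_2,u_3)=(v,\log(af),0)$, so the three functions $w_i-pv$ are $\log a$, $0$, and $\log(af)$. Hence
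\begin{align*}
S={}&\frac1{f^2}\Bigl(R^{g_1}-2\frac{\Delta_1a}{a}-p|d_1v|^2\Bigr)-\frac{p\,v_t^2}{a^2f^2}
+R^{g_3}-2\frac{\Delta_3(af)}{af}-p|d_3v|^2 .
\end{align*}
In the gradient term of \eqref{eq:substitution}, we discard the derivatives along $M_3$. Along $M_1$, we use $4|d_1\varphi|^2\ge X(\varphi^2)-|X|^2\varphi^2$ to get
\[
\int_M4|d_1\varphi|^2\frac af\,d\mu^g\ge-\int_M\bigl(\dv X+X(\log(a/f))+|X|^2\bigr)\varphi^2\frac af\,d\mu^g.
\]
Along $S^1$, we use $4\varphi_t^2/a\ge W(\varphi^2)_t-aW^2\varphi^2/4$ and $v_tW\ge-v_t^2/a-aW^2/4$ to get
\begin{align*}
\int_M\frac{4\varphi_t^2}{af}\,d\mu^g
&\ge\int_M\Bigl(-W_t+v_tW-\frac{aW^2}4\Bigr)\frac{\varphi^2}f\,d\mu^g\\
&\ge-\int_M\Bigl(W_t+\frac{v_t^2}a+aW^2\Bigr)\frac{\varphi^2}f\,d\mu^g.
\end{align*}
Altogether, \eqref{eq:substitution} is at least $\int_M\Omega\varphi^2f^{-1}d\mu^g$, which is positive unless $\psi\equiv0$. As $\frac{4(m-1)}{m-2}>4$, the smallest eigenvalue of $-\frac{4(m-1)}{m-2}\Delta^{\tilde g}+R^{\tilde g}$ is positive. If $\psi>0$ is a corresponding eigenfunction, then $\psi^{4/(m-2)}\tilde g$ has positive scalar curvature.
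\end{proof}

\section{A one-parameter family of multiconformal factors}\label{sect:model}
The functions $a$, $f$, $W$ will depend on $M_1$ through a single parameter $\tau\in[0,1]$, and on $M_3$ through a map into a compact space $Z$ which is the same for all $M_3$. We set
\[
Z=(S^1)^3\times\{P\in\Sym^2\real^3\mid P\text{ is positive semidefinite},\ \tfrac14\le\tr P\le3\}
\]
and denote its points by $(y,P)$. A function on $Z$ is called smooth if it extends smoothly to a neighborhood of $Z$ in $(S^1)^3\times\Sym^2\real^3$. Define
\begin{gather*}
L\varphi=\sum_{j,k=1}^3P_{jk}\frac{\partial^2\varphi}{\partial y_j\partial y_k},\qquad
\Gamma(\varphi)=\sum_{j,k=1}^3P_{jk}\frac{\partial\varphi}{\partial y_j}\frac{\partial\varphi}{\partial y_k},\\
G(a,f)=-2fL(af)-pa\Gamma(f).
\end{gather*}
Thus $G$ is a model for the last line of \eqref{eq:criterion}. It involves only $y$-derivatives, is linear in $a$, and is homogeneous of degree two in $f$.

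\begin{proposition}\label{prop:model}
There exist constants $\alpha,\beta>0$ and smooth functions $a>0$, $f=e^v$, $W$ of $(\tau,t,y,P)\in[0,1]\times S^1\times Z$ such that
\begin{equation}\label{eq:DE}
D=-2a_{\tau\tau}-pa\,v_\tau^2,\qquad E=G(a,f)-(p+1)\frac{v_t^2}a-W_t-aW^2
\end{equation}
satisfy
\begin{enumerate}[\upshape(i)]
\item $D>0$ everywhere,
\item $E-2\alpha a_\tau>0$ at $\tau=0$,
\item $E+2\beta a_\tau>0$ at $\tau=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A bar denotes the mean value over $t\in S^1$. All estimates below are uniform on $S^1\times Z$. The constants are chosen in the order $\varepsilon$, $\alpha$, $n$, $\beta$, $F_1$, $N$.

\textit{Step 1: a pair for which $G$ has positive mean.} Let $\kappa=1/(p+2)$, $\varepsilon>0$, and
\[
B=4+\sum_{j=1}^3\cos(jt+y_j),\qquad A_0=B^{1-2\kappa},\qquad F=\varepsilon B^\kappa .
\]
Then $1\le B\le7$ and $A_0\ge1$. The chain rule and $2\kappa(1-\kappa)-p\kappa^2=\kappa$ yield
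\[
G_0:=G(A_0,F)=\varepsilon^2\Bigl(-2(1-\kappa)LB+\kappa\frac{\Gamma(B)}B\Bigr).
\]
We have $\overline{LB}=0$, $\Gamma(B)\ge0$, and $\overline{\Gamma(B)}=\frac12\tr P\ge\frac18$. Therefore $\overline{G_0}\ge4\gamma$, where $\gamma=\varepsilon^2\kappa/224$. We fix $\varepsilon$ so small that
\begin{equation}\label{eq:A1}
A_1:=A_0+G_0-2\gamma>0,
\end{equation}
and we note that $\overline{A_1-A_0}\ge2\gamma$.

\textit{Step 2: the data at $\tau=0$.} Take smooth functions $\xi_0,\xi_1\ge0$ on $S^1$ with disjoint supports and mean value $1$. Let $\hat\xi_i$ be a periodic primitive of $\xi_i-1$. For a positive integer $n$, define
\[
a_i=\xi_i(nt)A_i\quad(i=0,1),\qquad F_0(t,y)=\sqrt{2\alpha}\,F\bigl(t+n^{-1}\hat\xi_0(nt),y\bigr).
\]
The derivative of $t+n^{-1}\hat\xi_0(nt)$ is $\xi_0(nt)$, so $|\partial_t\log F_0|\le6\kappa\,\xi_0(nt)$. Hence there is $C_0>0$, independent of $n$ and $\alpha$, with
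\begin{equation}\label{eq:C0}
(p+1)(\partial_t\log F_0)^2\le C_0a_0 .
\end{equation}
We fix $\alpha=C_0/\gamma$. As $n\to\infty$, we have $G(a_0,F_0)=2\alpha\xi_0(nt)G_0+O(1/n)$. Also, every fixed smooth function $\Phi$ on $S^1\times Z$ satisfies
\begin{equation}\label{eq:average}
\xi_i(nt)\Phi=\Phi+\partial_t\bigl(n^{-1}\hat\xi_i(nt)\Phi\bigr)+O(1/n).
\end{equation}
Put $W_0=2\alpha n^{-1}\bigl(\hat\xi_0(nt)(G_0+A_0)-\hat\xi_1(nt)A_1\bigr)$, which is $O(1/n)$. By \eqref{eq:average} and \eqref{eq:A1},
\begin{align*}
G(a_0,F_0)-2\alpha(a_1-a_0+\gamma)-\partial_tW_0
&=2\alpha(G_0+A_0-A_1-\gamma)+O(1/n)\\
&=2C_0+O(1/n).
\end{align*}
Furthermore, $\overline{a_1-a_0}=\overline{A_1-A_0}+O(1/n)$ by \eqref{eq:average}. We may thus fix $n$ so large that $\overline{a_1-a_0}\ge\frac32\gamma$ and
\begin{equation}\label{eq:end0}
G(a_0,F_0)-C_0-\partial_tW_0-a_0W_0^2-2\alpha(a_1-a_0+\gamma)>0.
\end{equation}

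\textit{Step 3: the data at $\tau=1$.} The function $K=\int_0^t(a_1-a_0-\overline{a_1-a_0})\,dt$ is smooth on $S^1\times Z$. Put $W_1=2\beta K$, and let $F_1$ be a positive constant. Then
\begin{equation}\label{eq:end1}
\begin{split}
&G(a_1,F_1)-\partial_tW_1-a_1W_1^2+2\beta(a_1-a_0-\gamma)\\
&\qquad\ge-2F_1^2La_1+\beta\gamma-4\beta^2a_1K^2>0,
\end{split}
\end{equation}
once we fix first $\beta>0$ and then $F_1>0$ sufficiently small.

\textit{Step 4: interpolation.} Since $\xi_0$ and $\xi_1$ have disjoint supports, there are smooth functions $\eta_0,\eta_1\ge0$ of $t$ with $\eta_0+\eta_1=1$ and $\eta_0a_1=\eta_1a_0=0$. For $N>1$, set $\delta=N^{-3/2}$ and
\[
\sigma_0=1-\tau+e^{-N},\qquad\sigma_1=\tau+e^{-N},\qquad b_i=\sigma_i^{1-\delta},\qquad\zeta_i=\frac{\log(e^N\sigma_i)}{\log(1+e^N)}.
\]
We define
\begin{align*}
a&=a_0b_0+a_1b_1+\gamma b_0b_1,\\
v&=\log F_0+\bigl(\eta_0(1-\zeta_0)+\eta_1\zeta_1\bigr)\log(F_1/F_0),\\
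W&=(1-\tau)W_0+\tau W_1 .
\end{align*}
Then $a>0$, and $f=e^v$ equals $F_0$ at $\tau=0$ and $F_1$ at $\tau=1$.

We show (i). As $|\zeta_i'|\le1/(N\sigma_i)$, convexity of the square gives
\[
v_\tau^2\le CN^{-2}\bigl(\eta_0\sigma_0^{-2}+\eta_1\sigma_1^{-2}\bigr),\qquad C=\max\,\bigl(\log(F_1/F_0)\bigr)^2 .
\]
On the other hand, $b_i''=-\delta(1-\delta)b_i\sigma_i^{-2}$ and $b_0'b_1'<0$, so that
\begin{align*}
-a_{\tau\tau}&\ge\delta(1-\delta)\bigl(a_0b_0\sigma_0^{-2}+a_1b_1\sigma_1^{-2}+\gamma b_0b_1(\sigma_0^{-2}+\sigma_1^{-2})\bigr)\\
&\ge\delta(1-\delta)\,a\,\bigl(\eta_0\sigma_0^{-2}+\eta_1\sigma_1^{-2}\bigr).
\end{align*}
The second inequality uses $\eta_0a_1=\eta_1a_0=0$. Since $\delta\to0$ and $\delta N^2\to\infty$, (i) holds for all large $N$.

We show (ii) and (iii). Let $N\to\infty$. Because $\delta N\to0$, we have $\sigma_i^{-\delta}\to1$ uniformly on $[0,1]$. Hence $b_0\to1-\tau$ and $b_1\to\tau$ in $C^1([0,1])$, and
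\begin{align*}
a&\to a_0, & a_\tau&\to a_1-a_0+\gamma &&\text{at }\tau=0,\\
a&\to a_1, & a_\tau&\to a_1-a_0-\gamma &&\text{at }\tau=1,
\end{align*}
with all derivatives along $S^1\times Z$. At $\tau=0$ we have $b_0\ge1$, so $a\ge a_0$ and $(p+1)v_t^2/a\le C_0$ by \eqref{eq:C0}. At $\tau=1$ we have $v_t=0$. Therefore, for large $N$, (ii) follows from \eqref{eq:end0} and (iii) from \eqref{eq:end1}.
\end{proof}

\section{Necks and the Yamabe constant of the first factor}\label{sect:necks}
We keep the functions of Proposition \ref{prop:model} fixed. If we substitute $\tau=T$ for a smooth function $T\colon M_1\to[0,1]$, the chain rule gives
\begin{equation}\label{eq:chain}
-2\Delta_1a-pa|d_1v|^2=D|dT|^2-2a_\tau\Delta^{g_1}T .
\end{equation}
We therefore want $\Delta^{g_1}T=\alpha$ where $T$ is near $0$, $\Delta^{g_1}T=-\beta$ where $T$ is near $1$, and a large gradient in between. The first lemma achieves this on a warped cylinder.

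\begin{lemma}\label{lem:profile}
There exist $c>0$ and smooth, even, $2$-periodic functions $T_0\colon\real\to[0,1]$ and $\rho\colon\real\to(0,\infty)$, with $\rho\equiv1$ near $0$, such that
\begin{equation}\label{eq:profile}
D\,(T_0')^2-2a_\tau\Bigl(T_0''+(p-1)\frac{\rho'}\rho T_0'\Bigr)+E\ge2ca
\end{equation}
on $\real\times S^1\times Z$. Here $a$, $a_\tau$, $D$, $E$ are evaluated at $\tau=T_0(s)$, $s\in\real$.
\end{lemma}

\begin{proof}
By compactness, there is $\tau_0\in(0,\frac12)$ such that the inequality in (ii) holds for $\tau\le\tau_0$ and the one in (iii) for $\tau\ge1-\tau_0$. Let $H\colon[0,1]\to\real$ be smooth and equal to $\alpha$ and $-\beta$, respectively, on these two intervals. By (i), there is $\Lambda>0$ with $D\Lambda^2-2a_\tau H+E>0$ on $[0,1]\times S^1\times Z$.

Choose a smooth $T_0\colon[0,1]\to[0,1]$ such that $T_0=\alpha s^2/2$ near $0$, $T_0=1-\beta(1-s)^2/2$ near $1$, $T_0'>0$ on $(0,1)$, and $T_0'\ge\Lambda$ wherever $\tau_0\le T_0\le1-\tau_0$. Define $\rho$ on $[0,1]$ by
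\[
\rho(0)=1,\qquad(p-1)\frac{\rho'}\rho=\frac{H(T_0)-T_0''}{T_0'}.
\]
The numerator on the right vanishes near $0$ and $1$, so $\rho$ is well defined and constant near both endpoints. Thus the even $2$-periodic extensions of $T_0$ and $\rho$ are smooth. The left hand side of \eqref{eq:profile} equals $D(T_0')^2-2a_\tau H(T_0)+E$, which is positive by construction. The constant $c$ exists by periodicity and compactness.
\end{proof}

The second lemma lowers the scalar curvature of such a cylinder, in a weak sense, without affecting the gradient norm or the Laplacian of a function of $s$. Let $g_S$ be the unit round metric on $S^{p-1}$.

\begin{lemma}\label{lem:shear}
Let $I$ be a compact interval, $h=ds^2+\varrho(s)^2g_S$ a metric on $I\times S^{p-1}$, and $r$ a smooth function supported in the interior of $I$. There are metrics $h_{\theta,\nu}$ and vector fields $X_{\theta,\nu}$, for $\theta\in[0,1]$ and $\nu\ge1$, with the following properties.
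\begin{enumerate}[\upshape(1)]
\item $h_{\theta,\nu}$ depends smoothly on $\theta$, and $h_{0,\nu}=h$. Wherever $r=0$, we have $h_{\theta,\nu}=h$ and $X_{\theta,\nu}=0$.
\item The volume element, $|ds|$, and $\Delta s$ are the same for $h_{\theta,\nu}$ as for $h$.
\item As $\nu\to\infty$, uniformly on $I\times S^{p-1}$ and in $\theta$,
\[
|X_{\theta,\nu}|_{h_{\theta,\nu}}=O(1/\nu),\qquad R^{h_{\theta,\nu}}-\dv X_{\theta,\nu}=R^h-\theta^2r^2+O(1/\nu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p\ge3$, the sphere $S^{p-1}\subset\real^p$ carries the vector field $x_3(x_1\partial_2-x_2\partial_1)$, which is divergence free but not Killing. Its $O(p)$-orbit spans a finite dimensional space of divergence free fields. Let $Y_1,\dots,Y_J$ be an $L^2$-orthonormal basis of this space, and let $\mathcal L$ denote the Lie derivative. The function $\sum_j|\mathcal L_{Y_j}g_S|^2_{g_S}$ does not depend on the choice of basis. So it is $O(p)$-invariant, and hence a positive constant. After multiplying all $Y_j$ by a common factor, we may assume that this constant is $8$. Put
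\[
Y(\sigma)=\sum_{j=1}^J\cos(j\sigma)Y_j,\qquad\Psi(\sigma,x)=\tfrac14|\mathcal L_{Y(\sigma)}g_S|^2_{g_S}(x).
\]
For each $x$, the periodic function $\Psi(\cdot,x)$ has mean value $1$. Thus $\Psi-1=\partial_\sigma\hat\Psi$ for a smooth function $\hat\Psi$ that is periodic in $\sigma$.

Let $h_{\theta,\nu}$ be the metric which induces $\varrho(s)^2g_S$ on each slice $\{s\}\times S^{p-1}$ and for which $\partial_s+\theta r(s)Y(\nu s)$ is a unit normal of the slices. Let $\phi_s$ be the flow of the time dependent vector field $\theta r(s)Y(\nu s)$. The pullback of $h_{\theta,\nu}$ under $(s,x)\mapsto(s,\phi_s(x))$ is $ds^2+\varrho^2\phi_s^*g_S$. As $\phi_s$ preserves the volume element of $g_S$, (2) follows.

A metric $ds^2+k_s$ has scalar curvature
\[
R^{k_s}-2\partial_s\tr\mathrm{II}-(\tr\mathrm{II})^2-|\mathrm{II}|^2,\qquad \mathrm{II}=\tfrac12\partial_sk_s,
\]
where traces and norms are those of $k_s$. Passing from $k_s=\varrho^2g_S$ to $k_s=\varrho^2\phi_s^*g_S$ changes neither $R^{k_s}$ nor $\tr\mathrm{II}$, and it creates the trace free part $\frac12\varrho^2\theta r\,\phi_s^*\mathcal L_{Y(\nu s)}g_S$ of $\mathrm{II}$. In the original coordinates, we obtain
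\[
R^{h_{\theta,\nu}}=R^h-\theta^2r(s)^2\Psi(\nu s,x).
\]
Set $X_{\theta,\nu}=-\nu^{-1}\theta^2r(s)^2\hat\Psi(\nu s,x)\,\partial_s$. By (2), its divergence is $-\theta^2r^2(\Psi(\nu s,x)-1)+O(1/\nu)$. The length of $\partial_s$ is bounded independently of $\theta$ and $\nu$. This proves (3), and (1) is clear.
\end{proof}

\begin{proposition}\label{prop:firstfactor}
Let $M_1$ and $\mu_0$ be as in Theorem \ref{thm:counter}. There are a metric $g_1$ with $\mu(M_1,[g_1])=\mu_0$, a smooth function $T\colon M_1\to[0,1]$, and a vector field $X$ on $M_1$ such that, after the substitution $\tau=T$,
\begin{equation}\label{eq:firstfactor}
a\bigl(R^{g_1}-\dv X-X(\log(a/f))-|X|^2\bigr)+D|dT|^2-2a_\tau\Delta^{g_1}T+E>0
\end{equation}
on $M_1\times S^1\times Z$.
\end{proposition}

\begin{proof}
The connected sum construction of Gromov--Lawson \cite[\S1]{GL80} joins two manifolds of positive scalar curvature and dimension at least $3$ along a round cylinder, keeping the scalar curvature positive. Apply it to $M_1\cong M_1\#S^p$ and rescale. We get a metric $h_0$ of positive scalar curvature on $M_1$ which contains an isometric copy of $((-\ell,\ell)\times S^{p-1},ds^2+g_S)$ for some $\ell>0$.

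Take $c$, $T_0$, $\rho$ from Lemma \ref{lem:profile}. Given $\varepsilon>0$ and a positive integer $k$, cut $(M_1,\varepsilon^2h_0)$ along $\{0\}\times S^{p-1}$ and insert the tube
\[
\bigl([-2,2k+2]\times S^{p-1},\ ds^2+\varepsilon^2\rho(s)^2g_S\bigr).
\]
Since $\rho\equiv1$ near the even integers, the result is a smooth metric $h$ on a manifold diffeomorphic to $M_1$. On the tube, $R^h=(p-1)(p-2)\varepsilon^{-2}\rho^{-2}+O(1)$, and elsewhere $R^h=\varepsilon^{-2}R^{h_0}$. So $\min R^h\to\infty$ as $\varepsilon\to0$, uniformly in $k$.

Let $\chi$ be a cutoff function with values in $[0,1]$, equal to $1$ on $[-1,2k+1]$, supported in $(-2,2k+2)$, and with $C^2$-norm bounded independently of $k$. Define $T=\chi(s)T_0(s)$ on the tube and $T=0$ elsewhere, and put
\[
Q=D|dT|_h^2-2a_\tau\Delta^hT+E.
\]
On the tube, $|dT|^2_h=(T')^2$ and $\Delta^hT=T''+(p-1)T'\rho'/\rho$. Hence there is $C_1>0$, independent of $k$ and $\varepsilon$, such that
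\begin{equation}\label{eq:Q}
Q\ge-C_1a\quad\text{everywhere},\qquad Q\ge2ca\quad\text{where }-1\le s\le2k+1;
\end{equation}
the second inequality is \eqref{eq:profile}. We fix $\varepsilon$ so that $R^h\ge C_1+c$ for all $k$.

All pieces $[j,j+1]\times S^{p-1}$ of the tube with $j\in\mathbb Z$ have the same volume $V$, which does not depend on $k$. We fix $k$ so large that
\begin{equation}\label{eq:k}
\frac{\bigl(\frac{8(p-1)}{p-2}-(2k-2)c\bigr)V}{(2kV)^{(p-2)/p}}<\mu_0 .
\end{equation}
Let $\chi_1$ be a cutoff function with values in $[0,1]$, equal to $1$ on $[0,2k]$ and supported in $(-1,2k+1)$. On the tube, $R^h$ is a function of $s$, so we can apply Lemma \ref{lem:shear} with $r=\chi_1\sqrt{R^h+c}$. We extend $h_{\theta,\nu}$ by $h$ and $X_{\theta,\nu}$ by zero to $M_1$.

Consider \eqref{eq:firstfactor} for $g_1=h_{\theta,\nu}$ and $X=X_{\theta,\nu}$. By Lemma \ref{lem:shear}, its left hand side is
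\[
a(R^h-\theta^2r^2)+Q+O(1/\nu).
\]
Where $-1\le s\le2k+1$, we have $R^h-\theta^2r^2\ge-c$. On the rest of $M_1$, we have $r=0$ and $R^h\ge C_1+c$. In both regions, \eqref{eq:Q} gives $a(R^h-\theta^2r^2)+Q\ge ca$. So for large $\nu$, \eqref{eq:firstfactor} holds for all $\theta\in[0,1]$ simultaneously.

It remains to choose $\theta$. Let $u=\min\{s,1,2k-s\}$ on $[0,2k]\times S^{p-1}$ and $u=0$ elsewhere. On the support of $u$, we have $R^{h_{1,\nu}}=-c+\dv X_{1,\nu}+O(1/\nu)$. Integrating the divergence by parts, we find
\[
\int_{M_1}\Bigl(\frac{4(p-1)}{p-2}|du|^2+R^{h_{1,\nu}}u^2\Bigr)d\mu^{h_{1,\nu}}
\le\Bigl(\frac{8(p-1)}{p-2}-(2k-2)c\Bigr)V+O(1/\nu).
\]
The right hand side is negative for large $\nu$, and $\int u^{2p/(p-2)}d\mu^{h_{1,\nu}}\le2kV$. By \eqref{eq:Yamabe} and \eqref{eq:k}, we can fix $\nu$ so large that, in addition, $\mu(M_1,[h_{1,\nu}])<\mu_0$. At the other end, $\mu(M_1,[h_{0,\nu}])=\mu(M_1,[h])>0$. The Yamabe constant is continuous along smooth families of metrics \cite[Proposition 4.31]{Besse}, so $g_1=h_{\theta,\nu}$ has Yamabe constant $\mu_0$ for some $\theta\in(0,1)$.
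\end{proof}

\section{Multiconformal metrics of positive scalar curvature}\label{sect:counter}
So far the third factor has played no role. We now map it into $Z$.

\begin{lemma}\label{lem:map}
On every closed Riemannian manifold $(M_3,g_3)$ of positive dimension, there are smooth real functions $\iota_1,\iota_2,\iota_3$ with $\frac14\le\sum_j|d\iota_j|^2\le3$.
\end{lemma}

\begin{proof}
Let $\omega$ be a Morse function. In normal coordinates $x$ around each of its finitely many critical points, take the function $\frac23x_1\chi_0(x)$. Here $0\le\chi_0\le1$ is a logarithmic cutoff function which equals $1$ near $x=0$, has small support, and satisfies $|x||d\chi_0|\le\frac1{10}$. The sum $\iota_3$ of these functions satisfies $|d\iota_3|\le1$ on $M_3$ and $|d\iota_3|\ge\frac12$ on an open neighborhood $U$ of the critical points. Let $\chi\colon M_3\to[0,1]$ be smooth, zero near the critical points, and equal to $1$ outside $U$. Put
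\[
\iota_1=\frac{\chi\cos(n\omega)}{n|d\omega|},\qquad\iota_2=\frac{\chi\sin(n\omega)}{n|d\omega|}.
\]
Then $|d\iota_1|^2+|d\iota_2|^2=\chi^2+n^{-2}\bigl|d(\chi/|d\omega|)\bigr|^2$, which lies between $\chi^2$ and $2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $g_1$, $T$, $X$ from Proposition \ref{prop:firstfactor}. Given $(M_3,g_3)$, take $\iota=(\iota_1,\iota_2,\iota_3)$ from Lemma \ref{lem:map}. For $\lambda\ge1$, define
\[
z_\lambda\colon M_3\to Z,\qquad z_\lambda=\bigl(\lambda\iota\bmod2\pi,\ (\langle d\iota_j,d\iota_k\rangle_{g_3})_{j,k}\bigr).
\]
For a smooth function $\Phi$ on $Z$, the chain rule gives, as $\lambda\to\infty$,
\begin{align*}
|d(\Phi\circ z_\lambda)|^2_{\lambda^2g_3}&=\Gamma(\Phi)\circ z_\lambda+O(1/\lambda),\\
\Delta^{\lambda^2g_3}(\Phi\circ z_\lambda)&=(L\Phi)\circ z_\lambda+O(1/\lambda).
\end{align*}
These estimates are uniform when $\Phi$ depends smoothly on $(\tau,t)\in[0,1]\times S^1$. Moreover, $R^{\lambda^2g_3}=O(\lambda^{-2})$.

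Pull back $a$, $f$, $W$ to $M_1\times S^1\times M_3$ by the map $T\times\mathrm{id}\times z_\lambda$, and form the function $\Omega$ of \eqref{eq:criterion} for the product metric $g_1\oplus dt^2\oplus\lambda^2g_3$. By \eqref{eq:DE} and \eqref{eq:chain}, $\Omega$ differs by $O(1/\lambda)$ from the pullback of the left hand side of \eqref{eq:firstfactor}. The latter has a positive minimum on the compact space $M_1\times S^1\times Z$. Hence $\Omega>0$ for large $\lambda$. By Lemma \ref{lem:criterion}, the metric $f^2g_1\oplus a^2f^2dt^2\oplus\lambda^2g_3$ is conformal to a metric of positive scalar curvature, and that metric belongs to $\mc{g_1\oplus dt^2\oplus g_3}$.
\end{proof}

\section{The sign of a multiconformal class with circle factors}\label{sect:sign}
If $\mu_i>0$ for some $i$, then shrinking a metric of positive scalar curvature in $[g_i]$ yields a direct product of positive scalar curvature in $\mc{g}$, and the trichotomy holds trivially. If $\mu_i=0$ for all $i$, then $\mc{g}$ contains a scalar flat direct product. The trichotomy is therefore a consequence of the following statement: if $\mu_i\le0$ for all $i$ and $\tilde g\in\mc{g}$ satisfies $R^{\tilde g}\ge0$, then $R^{\tilde g}\equiv0$ and $\mu_i=0$ for all $i$.

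\begin{proof}[Proof of Theorem \ref{thm:positive}]
By the preceding paragraph, it is enough to prove the last assertion of the theorem. So let $\mu_i\le0$ for all $i$, and let $\tilde g=f_1^2g_1\oplus\cdots\oplus f_l^2g_l$ have nonnegative scalar curvature.

Suppose first that $l=2$. We may assume that $(M_2,g_2)=(S^1,dt^2)$ and $R^{g_1}\le0$. Write $\tilde g=u^{4/(m-2)}\hat g$ with $\hat g=g_1\oplus a^2dt^2$ and $u,a\in C^\infty_+(M)$. By \eqref{eq:scal}, $R^{\hat g}=R^{g_1}-2\Delta_1a/a$. We divide the equation
\[
-\frac{4(m-1)}{m-2}\Delta^{\hat g}u+R^{\hat g}u=R^{\tilde g}u^{\frac{m+2}{m-2}}
\]
by $u$ and integrate against $d\mu^{\hat g}=a\,d\mu^g$. This gives
\[
0\le\int_MR^{\tilde g}u^{\frac4{m-2}}d\mu^{\hat g}
=\int_MR^{g_1}a\,d\mu^g-\frac{4(m-1)}{m-2}\int_M|d\log u|^2_{\hat g}\,d\mu^{\hat g}\le0 .
\]
Hence $R^{\tilde g}\equiv0$, $R^{g_1}\equiv0$, and $u$ is constant. Then $\Delta_1a=0$, so $a$ depends only on $t$, and $\tilde g$ has the required form.

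Now suppose that $M$ admits no metric of positive scalar curvature. By a theorem of Bourguignon (see \cite{KW}), every metric of nonnegative scalar curvature on such a closed manifold is Ricci flat. Write $M=(S^1)^k\times M'$, where $M'$ is the product of the factors of dimension at least $2$. Let $\omega_1,\dots,\omega_k$ be the $\tilde g$-harmonic $1$-forms cohomologous to $dt_1,\dots,dt_k$. By Bochner's theorem they are parallel, and so they are linearly independent at every point.

If $U,V$ are vector fields on $M_i$ and $Y$ is a vector field on $M_j$ with $j\ne i$, the Koszul formula gives
\begin{equation}\label{eq:umbilic}
\tilde g(\nabla^{\tilde g}_UV,Y)=-Y(\log f_i)\,\tilde g(U,V).
\end{equation}
Thus every leaf $\Sigma\cong M_i$ of the product is totally umbilic. Let $m_i\ge2$. The restriction of each $\omega_j$ to $\Sigma$ is exact, say $d\varphi$. Since $\omega_j$ is parallel and $\Sigma$ is totally umbilic, the Hessian of $\varphi$ on $\Sigma$ is a function times the induced metric. By Tashiro \cite[Theorem 1]{Tashiro}, a closed connected manifold of dimension at least $2$ with a nonconstant function of this kind is conformally diffeomorphic to a round sphere. The induced metric lies in $[g_i]$ and $\mu_i\le0$, so $\varphi$ is constant.

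It follows that the distribution tangent to $M'$ is the common kernel of $\omega_1,\dots,\omega_k$. Therefore it is parallel, and so is its orthogonal complement, the distribution tangent to $(S^1)^k$. By \eqref{eq:umbilic}, $f_i$ is constant along $M'$ if $m_i=1$, and along $(S^1)^k$ if $m_i\ge2$. So $\tilde g$ is the direct product of a metric on $(S^1)^k$ and a metric $g'$ on $M'$. The first has a parallel coframe and is flat, and $g'$ is scalar flat. If $M'$ has at most one factor, we are done. Otherwise, \cite[Theorem 6.1]{OR} applies to $M'$ and shows that all $\mu_i$ vanish and that $g'$ is a direct product. Its factors have constant scalar curvature, which is zero because $\mu_i=0$.
\end{proof}

\begin{remark}
The flat metric in Theorem \ref{thm:positive} need not split along the given circles. Indeed, for a nonconstant function $\phi=\phi(t_1+t_2)$ with values in $(0,\pi/2)$, the metric $\cos^2\!\phi\,dt_1^2\oplus\sin^2\!\phi\,dt_2^2$ has Gauss curvature $(\partial_2^2\phi-\partial_1^2\phi)/(\cos\phi\sin\phi)=0$. With exactly one circle factor, $\tilde g$ is a direct product of metrics on the $M_i$, just as in \cite{OR}.
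\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (a), the trichotomy is \cite[Theorem 6.1]{OR}. So assume that some factor is a circle. Under (b), Theorem \ref{thm:positive} applies. Under (c), we may assume $\mu_i\le0$ for all $i$. Then every factor is a circle or a surface with $\chi\le0$, and $M$ carries a metric of nonpositive sectional curvature. A closed manifold with such a metric admits no metric of positive scalar curvature by Gromov--Lawson \cite{GL83}, so Theorem \ref{thm:positive} applies again.

If none of (a), (b), (c) is satisfied, then $l\ge3$ and, after reordering, $m_1\ge3$ and $m_2=1$. Let $g_1$ be the metric on $S^{m_1}$ provided by Theorem \ref{thm:counter}, let $(M_2,g_2)=(S^1,dt^2)$, and let the other $l-2$ factors be flat tori. Regarding these tori as a single factor can only make the multiconformal class smaller. Hence $\mc{g}$ contains a metric of positive scalar curvature, while $\mu_1=\mu_0$ and $\mu_2=\cdots=\mu_l=0$. The choice $\mu_0=0$ contradicts (1) and (2), and the choice $\mu_0<0$ contradicts (3).
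\end{proof}

\begin{remark}
One may also fix the manifolds $M_1,\dots,M_l$, with $l\ge3$ and a circle among them, and ask whether the trichotomy holds for all metrics $g_1,\dots,g_l$. This is trivially so if some factor is $S^2$ or $\real P^2$. Otherwise, the answer is negative if some factor admits positive scalar curvature: apply Theorem \ref{thm:counter}, with metrics of nonpositive Yamabe constant on the other factors. It is affirmative if $M$ admits no metric of positive scalar curvature, by Theorem \ref{thm:positive}. Our results do not decide this finer question when $M$ admits positive scalar curvature although none of its factors does; see Gromov--Hanke \cite[\S5]{GH} for such products.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ART} F.~Aliouane, L.~Rifford, and M.~Theilli\`ere, \emph{Almost prescribing scalar curvature by mixed convex integration}, arXiv:2505.08384.
\bibitem{Besse} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.
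\bibitem{BO} R.~L. Bishop and B.~O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.
\bibitem{DL} F.~Dobarro and E.~Lami Dozo, \emph{Scalar curvature and warped products of Riemann manifolds}, Trans. Amer. Math. Soc. \textbf{303} (1987), 161--168.
\bibitem{GH} M.~Gromov and B.~Hanke, \emph{Torsion obstructions to positive scalar curvature}, arXiv:2112.04825.
\bibitem{GL80} M.~Gromov and H.~B. Lawson, Jr., \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{111} (1980), 423--434.
\bibitem{GL83} M.~Gromov and H.~B. Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{58} (1983), 83--196.
\bibitem{KX} D.~Kazaras and K.~Xu, \emph{Drawstrings and flexibility in the Geroch conjecture}, arXiv:2309.03756.
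\bibitem{KW} J.~L. Kazdan and F.~W. Warner, \emph{Prescribing curvatures}, Proc. Sympos. Pure Math. \textbf{27}, Part 2, Amer. Math. Soc., 1975, 309--319.
\bibitem{LNN} M.-C. Lee, A.~Naber, and R.~Neumayer, \emph{$d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds}, Geom. Topol. \textbf{27} (2023), 227--350.
\bibitem{Lohkamp} J.~Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. \textbf{313} (1999), 385--407.
\bibitem{Nash} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.
\bibitem{OR} N.~Otoba and S.~Roos, \emph{Scalar curvature and the multiconformal class of a direct product Riemannian manifold}, Geom. Dedicata \textbf{214} (2021), 801--829; arXiv:1808.06340.
\bibitem{Perelman} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.
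\bibitem{Tashiro} Y.~Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.
\end{thebibliography}
\end{document}
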